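\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Period polynomial relations modulo $2$ and $4$]{The period polynomial relations of multiple zeta values modulo $2$ and $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, modulo $2$ and modulo $4$, the quadratic relations among suitably normalized depth one generators of the depth-graded motivic Lie algebra. In every weight they are given by invariants of a finite group. As an application, we compute the $2$-torsion of the associated quadratic algebra in depth three. This disproves the analogue modulo $2$ of the koszulity conjecture of Enriquez and Lochak, in its numerical form and for this normalization. We do not settle the conjecture itself.
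\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k_1,\dots,k_r$ with $k_r\geq2$, the multiple zeta value of weight $k_1+\dots+k_r$ and depth $r$ is
\[
\zeta(k_1,\dots,k_r)=\sum_{0<m_1<\dots<m_r}m_1^{-k_1}\cdots m_r^{-k_r}.
\]
Broadhurst and Kreimer \cite{BK} conjectured a formula for the number of independent values of given weight and depth. It involves the series
\[
\mathbb{O}(s)=\frac{s^3}{1-s^2},\qquad \mathbb{S}(s)=\frac{s^{12}}{(1-s^4)(1-s^6)},
\]
the second of which counts cusp forms for $\mathrm{SL}_2(\Z)$.

Cusp forms enter through the depth-graded motivic Lie algebra \cite{BrownDepth}. Its depth one part has a canonical basis $\overline\sigma_3,\overline\sigma_5,\dots$, and the quadratic relations among these elements correspond to even period polynomials (\cite{Ihara}, \cite{Goncharov}, \cite{GKZ}). The first relation is
\[
\{\overline\sigma_3,\overline\sigma_9\}-3\{\overline\sigma_5,\overline\sigma_7\}=0.
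\]
Let $\mathcal U_\Q$ be the associative algebra generated by the $\overline\sigma_{2a+1}$ subject to these relations only. It is expected to be Koszul of global dimension two, or equivalently, to have the Hilbert series
\begin{equation}\label{eq:conj}
\frac{1}{1-\mathbb{O}(s)t+\mathbb{S}(s)t^2},
\end{equation}
where $s$ records the weight and $t$ the depth. Enriquez and Lochak \cite{EL} isolated this koszulity as one part of Brown's homological version of the Broadhurst--Kreimer conjecture. The formula is known to be correct in depth three, as a consequence of the work of Goncharov \cite{Goncharov} on the cohomology of $\GL_3(\Z)$.

Several independence theorems in this subject are proved by rescaling a matrix and reducing it modulo $2$. Examples are Deligne's theorem on Euler sums \cite{Deligne}, the theorem of Brown and Zagier on the Hoffman basis (\cite{BrownMTZ}, \cite{Zagier}), and Fukuhara's basis of periods of cusp forms \cite{Fukuhara}. The proof of the Deligne--Drinfeld conjecture (\cite{OpenAI}, \cite{Willwacher}) also works in characteristic two. One may therefore ask what the period polynomial relations become modulo $2$, and whether (\ref{eq:conj}) can be proved there.

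The first question has a uniform answer once $\overline\sigma_{2a+1}$ is divided by $a$. Let $R=\Z_{(2)}$ be the ring of rational numbers with odd denominator, and put
\[
e_i=\frac{\overline\sigma_{2i+3}}{i+1}\qquad(i\geq0).
\]
Let $\mathcal L$ be the $R$-module of antisymmetric polynomials $\sum c_{ij}X^iY^j\in R[X,Y]$ such that $\sum c_{ij}\{e_i,e_j\}=0$. Let $\mathcal U$ be the quotient of $R\langle e_0,e_1,\dots\rangle$ by the ideal generated by the corresponding elements $\sum c_{ij}e_ie_j$, so that $\mathcal U\otimes\Q=\mathcal U_\Q$. Finally, put
\[
Q=X^2+XY+Y^2,\qquad C=XY(X+Y),\qquad V=(X-Y)(2X+Y)(X+2Y).
\]
Our results are as follows.

\begin{thm*}
\begin{enumerate}
\item The image of $\mathcal L$ in $\F_2[X,Y]$ is $C\cdot\F_2[Q,C]$.
\item The image of $\mathcal L$ in $(\Z/4)[X,Y]$ is $V\cdot(\Z/4)[Q,C]$.
\item The part of $\mathcal U$ of weight $N$ and depth three is isomorphic to $R^{a_N}\oplus(\Z/2)^{b_N}$, where
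\[
\sum_N a_Ns^N=\mathbb{O}(s)^3-2\,\mathbb{O}(s)\mathbb{S}(s),\qquad
\sum_N b_Ns^N=\frac{s^{23}}{(1-s^8)(1-s^{12})(1-s^{14})}.
\]
\end{enumerate}
\end{thm*}

By (3), the Hilbert series of $\mathcal U\otimes\F_2$ differs from (\ref{eq:conj}) in weight $23$ and depth three. The answer to the second question is thus negative for the lattice spanned by the $e_i$. The values $a_N$ are those given by Goncharov's theorem, which our proof does not use. The new statements are (1), (2) and the torsion in (3).

We emphasize that this falls short of (\ref{eq:conj}). We neither prove nor disprove that formula in any depth greater than three.

In Section \ref{sec:basic}, we recall the facts on period polynomials and modular invariants that we need. In Section \ref{sec:diff}, we differentiate the three-term relation (Proposition \ref{prop:diff}). In Sections \ref{sec:two} and \ref{sec:four}, we reduce the resulting identity modulo $2$ (Theorem \ref{thm:two}) and modulo $4$ (Theorem \ref{thm:four}). In Section \ref{sec:app}, we deduce an integral basis in depth two (Theorem \ref{thm:basis}) and prove (3) (Theorem \ref{thm:three}).

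\section{Basic settings}\label{sec:basic}

Throughout Sections \ref{sec:basic}--\ref{sec:four}, we put $z=-x-y$, and write
\[
\sum_{\rm cyc}\varphi(x,y)=\varphi(x,y)+\varphi(y,z)+\varphi(z,x).
\]
For $n\geq2$, let $W_n$ be the space of homogeneous polynomials $f\in x^2y^2\Q[x^2,y^2]$ of degree $2n$ such that
\begin{equation}\label{eq:period}
f(x,y)+f(y,x)=0,\qquad \sum_{\rm cyc}f(x,y)=0.
\end{equation}
We use the following three known results.

\begin{enumerate}
\item[(A)] (Eichler--Shimura; see \cite[Section 1.3]{BrownDepth}.) The dimension of $W_n$ equals that of the space of cusp forms of weight $2n+2$. Thus
\[
\sum_n(\dim W_n)\,q^n=\frac{q^5}{(1-q^2)(1-q^3)}.
\]
\item[(B)] (Ihara--Takao, Goncharov, Schneps; see \cite[Section 1.3]{BrownDepth}.) For an antisymmetric family $(\lambda_{ab})$ of rational numbers with $a,b\geq1$ and $a+b=n$,
\[
\sum\lambda_{ab}\{\overline\sigma_{2a+1},\overline\sigma_{2b+1}\}=0
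\quad\Longleftrightarrow\quad
\sum\lambda_{ab}x^{2a}y^{2b}\in W_n.
\]
\item[(C)] (Dickson \cite{Dickson}.) The ring $\F_2[X_1,\dots,X_r]^{\GL_r(\F_2)}$ is a polynomial ring with generators of degrees $2^r-2^j$ $(0\leq j<r)$. The generator of degree $2^r-1$ is the product of all non-zero linear forms. For $r=2$, the generators are $Q$ and $C$.
\end{enumerate}

For $f=\sum\lambda_{ab}x^{2a}y^{2b}\in W_n$, we define
\[
K_f(X,Y)=\sum ab\,\lambda_{ab}X^{a-1}Y^{b-1}.
\]
In other words,
\begin{equation}\label{eq:K}
\partial_x\partial_yf=4xy\,K_f(x^2,y^2).
\end{equation}
The map $f\mapsto K_f$ is injective. By (B), the part of $\mathcal L$ of degree $m$ is
\[
\mathcal L_m=\{K_f\mid f\in W_{m+2}\}\cap R[X,Y].
\]
Hence $\mathcal L_m$ is a direct summand of the module of homogeneous polynomials of degree $m$. In particular, $\mathcal L/2^j\mathcal L$ embeds into $(\Z/2^j)[X,Y]$ for every $j\geq1$. By (A),
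\begin{equation}\label{eq:rank}
\sum_m(\operatorname{rank}\mathcal L_m)\,q^m=\frac{q^3}{(1-q^2)(1-q^3)}.
\end{equation}

The next lemma will be applied with $r=2$ and $r=3$.

\begin{lem}\label{lem:dickson}
Let $r\geq2$, and let $M_r$ be the product of all non-zero linear forms in $\F_2[X_1,\dots,X_r]$. The $\GL_r(\F_2)$-invariant polynomials divisible by $X_1+X_2$ are exactly the elements of
\[
M_r\cdot\F_2[X_1,\dots,X_r]^{\GL_r(\F_2)}.
\]
\end{lem}

\begin{proof}
The group acts transitively on the non-zero linear forms. Thus an invariant divisible by one of them is divisible by $M_r$, and the quotient is again invariant. The converse is clear.
\end{proof}

\section{Differential formula for the three-term relation}\label{sec:diff}

In this section, we turn the second equation of (\ref{eq:period}) into an equation for $K_f$ with integer coefficients. The point is that $f$ itself, whose coefficients may have large powers of $2$ in their denominators when $K_f\in\mathcal L$, disappears from the equation. We denote by $K_1$ and $K_2$ the derivatives of a polynomial $K$ with respect to its first and second arguments.

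\begin{prop}\label{prop:diff}
For $K\in\mathcal L$,
\begin{equation}\label{eq:diff}
\sum_{\rm cyc}\Bigl((y-x)K(x^2,y^2)+2x^2y\,K_1(x^2,y^2)-2xy^2K_2(x^2,y^2)\Bigr)=0.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $K=K_f$ with $f\in W_n$. Put
\[
D=(\partial_x-\partial_y)\,\partial_x\partial_y.
\]
For a polynomial $\varphi$ in two variables, we have
\begin{align*}
\partial_x\bigl(\varphi(y,z)\bigr)&=-\varphi_2(y,z),\\
\partial_y\bigl(\varphi(y,z)\bigr)&=(\varphi_1-\varphi_2)(y,z),\\
(\partial_x-\partial_y)\bigl(\varphi(y,z)\bigr)&=-\varphi_1(y,z).
\end{align*}
It follows that $D(\varphi(y,z))=(D\varphi)(y,z)$. Hence $D$ commutes with $\sum_{\rm cyc}$, and (\ref{eq:period}) gives $\sum_{\rm cyc}Df=0$. By (\ref{eq:K}),
\[
\tfrac14Df=(\partial_x-\partial_y)\bigl(xy\,K(x^2,y^2)\bigr),
\]
which is the summand in (\ref{eq:diff}).
\end{proof}

\section{Reduction modulo $2$}\label{sec:two}

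In this section and the next, we put $X=x^2$, $Y=y^2$ and $S=X+Y$. For any coefficient ring $A$, the ring $A[x,y]$ is free over $A[X,Y]$ with basis $1,x,y,xy$. We shall compare coefficients with respect to this basis.

\begin{thm}\label{thm:two}
We have $\mathcal L/2\mathcal L=C\cdot\F_2[Q,C]$.
\end{thm}

\begin{proof}
Let $K\in\mathcal L$. Modulo $2$, we have $z^2\equiv S$, and (\ref{eq:diff}) becomes
\[
(x+y)K(X,Y)+xK(Y,S)+yK(S,X)\equiv0.
\]
The coefficients of $x$ and $y$ give
\begin{equation}\label{eq:inv}
K(X,Y)\equiv K(Y,S)\equiv K(S,X)\pmod 2.
\end{equation}
Since $K$ is antisymmetric, its reduction is symmetric and divisible by $X+Y$. The substitutions $(X,Y)\mapsto(Y,S)$ and $(X,Y)\mapsto(Y,X)$ generate $\GL_2(\F_2)$. Therefore Lemma \ref{lem:dickson} shows that
\[
\mathcal L/2\mathcal L\subset C\cdot\F_2[Q,C].
\]
By (\ref{eq:rank}), both sides have the Hilbert series $q^3/((1-q^2)(1-q^3))$, so they are equal.
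\end{proof}

\section{Reduction modulo $4$}\label{sec:four}

In this section, we show that the invariance (\ref{eq:inv}) lifts to an anti-invariance under a reflection in $\GL_2(\Z)$.

\begin{prop}\label{prop:four}
For $K\in\mathcal L$,
\[
K(X,-X-Y)\equiv-K(X,Y)\pmod 4.
\]
\end{prop}

\begin{proof}
We omit the arguments of a polynomial when they are $(X,Y)$. Since $z^2=S+2xy$, we have
\begin{align*}
K(y^2,z^2)&\equiv K(Y,S)+2xy\,K_2(Y,S),\\
K(z^2,x^2)&\equiv K(S,X)+2xy\,K_1(S,X)
\end{align*}
modulo $4$. Note also that $z-y=-x-2y$ and $x-z=2x+y$. Thus the coefficients of the basis element $y$ in the three summands of (\ref{eq:diff}) are congruent modulo $4$ to
\begin{align*}
&K+2XK_1,\\
&2K(Y,S)+2XK_2(Y,S)+2YK_1(Y,S)+2SK_2(Y,S),\\
&K(S,X)+2XK_2(S,X),
\end{align*}
respectively.

Apply $\partial_Y$ to $K(Y,S)\equiv K$, and $\partial_X+\partial_Y$ to $K(S,X)\equiv K$. We get
\[
K_1(Y,S)+K_2(Y,S)\equiv K_2,\qquad K_2(S,X)\equiv K_1+K_2\pmod 2.
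\]
Hence the vanishing of the sum of the three coefficients reads
\[
K+K(S,X)+2K(Y,S)+2SK_2\equiv0\pmod 4.
\]
Here $K(S,X)=-K(X,S)$, and $2K(Y,S)\equiv2K(X,S)$ modulo $4$ by (\ref{eq:inv}). Moreover, applying $\partial_Y$ to $K(X,S)\equiv K$ gives $K_2(X,S)\equiv K_2$ modulo $2$. Therefore
\[
K+K(X,S)+2SK_2(X,S)\equiv0\pmod 4.
\]
By Taylor's formula, the sum of the last two terms is congruent to $K(X,S-2S)=K(X,-S)$.
\end{proof}

\begin{thm}\label{thm:four}
We have $\mathcal L/4\mathcal L=V\cdot(\Z/4)[Q,C]$.
\end{thm}

\begin{proof}
The two substitutions
\[
(X,Y)\mapsto(Y,X),\qquad(X,Y)\mapsto(X,-X-Y)
\]
fix $Q$ and $C$, and change the sign of $V$. Their reductions generate $\GL_2(\F_2)$. Note also that $V\equiv C$ modulo $2$.

Let $K\in\mathcal L$. By Theorem \ref{thm:two}, we can write
\[
K=VP+2K'\qquad\bigl(P\in R[Q,C],\ K'\in R[X,Y]\bigr).
\]
Then $K'$ is antisymmetric, and Proposition \ref{prop:four} gives $K'(X,-X-Y)\equiv K'$ modulo $2$. By Lemma \ref{lem:dickson}, $K'\equiv VP'$ modulo $2$ for some $P'\in R[Q,C]$. Hence $K\equiv V(P+2P')$ modulo $4$, which proves
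\[
\mathcal L/4\mathcal L\subset V\cdot(\Z/4)[Q,C].
\]
The left-hand side is free over $\Z/4$. By (\ref{eq:rank}), its rank in each degree equals the number of products $VQ^aC^b$ of that degree. Counting elements, we see that the inclusion is an equality.
\end{proof}

\begin{rem}
In weight $12$, we have $f=x^2y^2(x^2-y^2)^3$ and
\[
\tfrac12K_f=2X^3-9X^2Y+9XY^2-2Y^3=V-12XY(X-Y).
\]
\end{rem}

\section{An application to depths two and three}\label{sec:app}

We call a pair of integers $(i,j)$ with $0\leq i<j$ \emph{reducible} if $i\geq1$, $j$ is even and $j\geq2i$.

\begin{thm}\label{thm:basis}
The brackets $\{e_i,e_j\}$, where $i<j$ and $(i,j)$ is not reducible, form a basis of the $R$-module spanned by all the $\{e_i,e_j\}$.
\end{thm}

\begin{proof}
For $a\geq1$ and $b\geq0$, the term of $C^aQ^b$ of lowest degree in $X$ is $X^aY^{2a+2b}$. These exponents run once through the reducible pairs. Consider the map that sends an element of $\mathcal L_m$ to the family of its coefficients at the reducible pairs $(i,j)$ with $i+j=m$. By Theorem \ref{thm:two}, its reduction modulo $2$ is unitriangular with respect to the basis $C^aQ^b$. Hence it is an isomorphism over $R$. The polynomials $X^iY^j-X^jY^i$ attached to the remaining pairs therefore form a basis of the quotient of the module of antisymmetric polynomials by $\mathcal L$. By the definition of $\mathcal L$, this is the assertion.
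\end{proof}

\begin{thm}\label{thm:three}
The part of $\mathcal U$ of weight $N$ and depth three is isomorphic to $R^{a_N}\oplus(\Z/2)^{b_N}$, with $a_N$ and $b_N$ as in the introduction.
\end{thm}

\begin{proof}
Let $X,Y,Z$ be independent variables, and identify the word $e_ie_je_l$ with $X^iY^jZ^l$. A polynomial of degree $m$ then has weight $2m+9$. Put
\[
\mathcal L_{12}=\bigoplus_{l\geq0}\{K(X,Y)Z^l\mid K\in\mathcal L\},\qquad
\mathcal L_{23}=\bigoplus_{i\geq0}\{X^iK(Y,Z)\mid K\in\mathcal L\}.
\]
Both are graded direct summands of $R[X,Y,Z]$. The depth three part of $\mathcal U$ is the cokernel of
\[
\phi:\mathcal L_{12}\oplus\mathcal L_{23}\longrightarrow R[X,Y,Z],\qquad(F,F')\longmapsto F-F'.
\]
The ranks of the source and the target, counted by weight, have the generating series $2\,\mathbb O(s)\mathbb S(s)$ and $\mathbb O(s)^3$. By the theory of elementary divisors, it suffices to prove the following two claims.
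\begin{enumerate}
\item[(i)] The kernel of $\phi\otimes\F_2$ has dimension $b_N$ in weight $N$.
\item[(ii)] If $\phi(F,F')\equiv0$ modulo $4$, then $F\equiv F'\equiv0$ modulo $2$.
\end{enumerate}
Indeed, (ii) says that $\phi$ is injective and that each of its elementary divisors is $1$ or $2$, and (i) then counts those equal to $2$.

To prove (i), note that the kernel is isomorphic to the intersection of the reductions of $\mathcal L_{12}$ and $\mathcal L_{23}$. By Theorem \ref{thm:two} and Lemma \ref{lem:dickson}, the first reduction consists of the polynomials which are divisible by $X+Y$ and invariant under $\GL_2(\F_2)$ acting on $X,Y$. The second has the same description in terms of $Y,Z$. The group generated by these two copies of $\GL_2(\F_2)$ contains all permutation matrices and an elementary matrix, so it is $\GL_3(\F_2)$. By Lemma \ref{lem:dickson}, the intersection is
\[
M_3\cdot\F_2[X,Y,Z]^{\GL_3(\F_2)}.
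\]
By (C), its Hilbert series is $q^7/((1-q^4)(1-q^6)(1-q^7))$. Substituting $q=s^2$ and multiplying by $s^9$, we obtain (i).

To prove (ii), suppose that $F\equiv F'$ modulo $4$. Let $G\subset\GL_3(\Z)$ be generated by the permutations of the variables and the two substitutions
\[
\tau:Y\mapsto-X-Y,\qquad\tau':Y\mapsto-Z-Y,
\]
which fix $X$ and $Z$. Modulo $4$, the polynomial $F$ changes sign under the transposition of $X,Y$ and under that of $Y,Z$. It changes sign under $\tau$ by Proposition \ref{prop:four}, and hence also under $\tau'$, which is conjugate to $\tau$ by a permutation. Consequently,
\begin{equation}\label{eq:det}
F\circ\gamma\equiv(\det\gamma)\,F\pmod 4\qquad(\gamma\in G).
\end{equation}

The group $G$ contains the substitution $Y\mapsto Y+X-Z$, which is a product of $\tau$ and $\tau'$. Applying (\ref{eq:det}) to its square, we get
\[
2(X-Z)\,\partial_YF\equiv0\pmod4.
\]
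Thus $\partial_YF\equiv0$ modulo $2$. By antisymmetry, the same holds for $\partial_XF$ and $\partial_ZF$. Taylor's formula now gives
\begin{equation}\label{eq:triv}
F\circ\gamma\equiv F\pmod4\qquad\bigl(\gamma\in\GL_3(\Z),\ \gamma\equiv1\bmod 2\bigr).
\end{equation}

As in the proof of (i), the group $G$ maps onto $\GL_3(\F_2)$. The latter is a non-abelian simple group, so the non-trivial character $\det:G\to\{\pm1\}$ does not factor through it. Hence there exists $\gamma\in G$ with $\gamma\equiv1$ modulo $2$ and $\det\gamma=-1$. For this $\gamma$, (\ref{eq:det}) and (\ref{eq:triv}) give $2F\equiv0$ modulo $4$. This proves (ii).
\end{proof}

\end{document}
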